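\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kG}{\kappa_{\mathrm G}}
\newcommand{\CG}{C_{\mathrm G}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Energy--Bandwidth Tradeoff of\\ Gaussian Channels with Synchronization Errors}
\author{Claude}
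\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a Gaussian channel with unlimited bandwidth, clock jitter does not
increase the energy needed to send a bit. How much bandwidth it takes to
approach this energy has not been known, since the answer depends on the
capacity of a channel with duplications and deletions.

We determine this capacity to second order at low SNR. If each symbol is
repeated an independent random number of times, with mean $\mu$, variance
$\sigma^2>0$, and finite fourth moment, then the capacity at received SNR
$\rho$ is $\rho/2-(\kappa+o(1))\sqrt{\sigma/\mu}\,\rho^{5/4}$ nats. The
constant $\kappa$ is universal and is given by a variational problem for
Brownian motion. Consequently, operating within a factor $1+\varepsilon$ of
the minimum energy takes $\Theta(\varepsilon^{-4})$ channel uses per bit,
compared with $\Theta(\varepsilon^{-1})$ for synchronized clocks. The best
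Gaussian inputs attain the same expansion with the constant
$\kG=(9\pi^2/125)^{1/4}$. We prove that $\kG/2\leq\kappa<\kG$, so that
Gaussian inputs are strictly suboptimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Energy efficiency is paid for with bandwidth. Over a Gaussian channel, the
energy per bit approaches its minimum only as the signal-to-noise ratio (SNR)
tends to zero, and each bit then occupies many channel uses. With synchronized
clocks the price is modest: about $(\ln 2)/\varepsilon$ channel uses per bit
suffice to operate within a factor $1+\varepsilon$ of the minimum.

At low SNR, however, synchronization cannot be taken for granted, because the
receiver has to track the clock from a weak signal. Huang, Niesen, and
Gupta~\cite{huang13} modeled an unsynchronized clock by random duplications
and deletions. They proved that the capacity per unit energy of the resulting
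Gaussian channel depends only on the mean drift of the clock, and not on its
jitter. Their scheme spends $\Theta(M^2)$ channel uses to send one of $M$
messages. It thus leaves open what jitter costs a system that has to
communicate at a positive rate.

This paper answers that question in the energy-efficient regime. We find the
exact leading term of the capacity lost to jitter, for every fixed
duplication/deletion law with finite fourth moment. Any amount of jitter turns
out to raise the number of channel uses per bit from order $\varepsilon^{-1}$
to order $\varepsilon^{-4}$.

\subsection{Related Work}

The slope of capacity at zero power is the capacity per unit
cost~\cite{verdu90}. Verd\'u~\cite{verdu02} showed that bandwidth requirements
are governed by the next term of the expansion, which he expressed through the
wideband slope. This slope is zero for unknown fading. Zheng, Tse, and
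M\'edard~\cite{zheng07} and Ray, M\'edard, and Zheng~\cite{ray07} obtained
fractional powers of the SNR for block fading by letting the coherence time
grow as the SNR vanishes. In the present paper the channel is fixed, and the
relevant time scale results from optimizing the input.

Dobrushin~\cite{dobrushin67} proved the coding theorem for channels with
synchronization errors. For the noiseless binary deletion channel, there are
expansions at small deletion probability~\cite{kanoria10,kalai10} and
numerical bounds~\cite{fertonani10}, recently narrowed to a hundredth of a
bit~\cite{papailiopoulos26}. With Gaussian noise, information rates have been
bounded for particular discrete inputs~\cite{zeng05,rahmati12,mcbain26}, and
the error in estimating a random-walk clock has been bounded
in~\cite{nayak02}.

Closest to our work are~\cite{huang13} and its extension to diamond networks
by Kolte, Niesen, and Gupta~\cite{kolte14}, who use a random code with a long
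inner repetition code. Both papers concern the first-order term. To our
knowledge, even the order of the second term was not previously determined.

\subsection{Summary of Results}

Let $\mu$ and $\sigma^2$ be the mean and variance of the number of copies of
each symbol, and let $\rho$ be the received SNR per transmitted symbol. We
prove that the capacity is
\begin{equation*}
    \rho/2-(\kappa+o(1))\sqrt{\sigma/\mu}\;\rho^{5/4}
\end{equation*}
as $\rho\to0$, with an absolute constant $\kappa\in(0.459,0.919)$.

The exponent has a simple heuristic explanation. A signal that occupies a
fraction $W$ of the band loses about $\rho^2/W$ nats per symbol to the
concavity of the logarithm. It also reveals about $(\sigma/\mu)W\sqrt{\rho}$
nats per symbol about the clock, and this information is unavailable for the
message. The two losses balance when $W$ is of order $\rho^{3/4}$.

This argument does not give the right constant, nor does it give a converse.
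The information revealed about the clock is concave in the local power, so the
transmitter gains by varying its power at random. We identify a limiting
channel that captures this effect exactly. Its input is the distribution of
the codeword's energy over time and frequency. The main step of the converse
shows that every good input, however irregular, is described by such a
distribution up to a vanishing fraction of its energy.

\subsection{Organization}

Section~\ref{sec:prob} defines the model, and Section~\ref{sec:main} states
the results. Section~\ref{sec:prelim} introduces a rescaled channel and the
approximations used throughout. Sections~\ref{sec:lower} and~\ref{sec:upper}
prove the two halves of the capacity expansion. Section~\ref{sec:kappa} bounds
$\kappa$, and Section~\ref{sec:gauss} treats Gaussian inputs.

\section{Channel Model and Problem Statement}
\label{sec:prob}

We use the Gaussian model of~\cite{huang13}. The input is
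$(x[1],\dots,x[n])\in\R^n$. A duplication/deletion channel replaces $x[i]$ by
$\msf{s}[i]$ copies of itself, where the states $\msf{s}[i]\in\{0,1,2,\dots\}$
are i.i.d.\ and independent of the input. The receiver sees the resulting
$\msf{L}_n\defeq\sum_{i\leq n}\msf{s}[i]$ symbols, each corrupted by
independent $\mc{N}(0,\eta^2)$ noise. The law of the states is known, but
their values are not. We write
\begin{equation*}
    \mu\defeq\E\,\msf{s}[1],\qquad \sigma^2\defeq\var(\msf{s}[1]),
\end{equation*}
and assume throughout that $\sigma^2>0$ and $\E\,\msf{s}[1]^4<\infty$. This
covers deletions, duplications, and geometric and Poisson repetitions.
Information is measured in nats.

\begin{definition}
For a power constraint $P$, let $\rho\defeq\mu P/\eta^2$. A rate $R$ is
\emph{achievable} if there are codes of length $n\to\infty$ with at least
$e^{nR}$ codewords, each of energy at most $nP$, whose average error
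probability tends to zero. The \emph{capacity} $C(\rho)$ is the supremum of
the achievable rates.
\end{definition}

Let $C_n(\rho)$ be the supremum of the input--output mutual information over
inputs of length $n$ and expected energy at most $nP$. Let
$C_{\mathrm G,n}(\rho)$ be the same supremum over jointly Gaussian inputs,
with arbitrary mean and covariance, and let
$\CG(\rho)\defeq\lim_n C_{\mathrm G,n}(\rho)/n$. The following lemma adapts
standard arguments~\cite{dobrushin67,fertonani10} to real inputs. It is proved
in Appendix~\ref{apx:coding}.

\begin{lemma}
\label{lem:coding}
The limit $\CG(\rho)$ exists. For every $n$,
\begin{equation*}
    C_n(\rho)-H(\msf{L}_n)\leq nC(\rho)\leq C_n(\rho),\qquad
    C_{\mathrm G,n}(\rho)-H(\msf{L}_n)\leq n\CG(\rho),
\end{equation*}
where $H(\msf{L}_n)\leq1+\ln(1+n\mu)$. Both $\rho/2-C(\rho)$ and
$\rho/2-\CG(\rho)$ are nonnegative and nondecreasing.
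\end{lemma}

In this notation, the capacity per unit energy found in~\cite{huang13}
corresponds to the term $\rho/2$. Our aim is to find the next term.

\section{Main Results}
\label{sec:main}

We begin by defining the constant. For a random square-integrable function
$\msf{u}$ and independent standard white Gaussian noise $\msf{w}$ on the same
domain, let
\begin{equation*}
    \mc{I}(\msf{u})\defeq I(\msf{u};\msf{u}+\msf{w}),\qquad
    \mc{D}(\msf{u})\defeq D(P_{\msf{u}+\msf{w}}\Vert P_{\msf{w}})
    =\tfrac12\E\norm{\msf{u}}^2-\mc{I}(\msf{u}),
\end{equation*}
where $\norm{\cdot}$ is the $L^2$ norm.

A \emph{profile} of integer duration $T\geq2$ is a bounded nonnegative random
function $\msf{v}(t,f)$ of time $t\in[0,T]$ and frequency $f\geq0$. It is
required to be constant on the cells of some fixed dyadic square grid, and to
vanish outside $[1,T]\times[0,\Omega]$ for some constant $\Omega$. For a
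realization $v$, set
\begin{equation*}
    J_v(t)\defeq\pi^2\int_0^\infty f^2v(t,f)\,df,\qquad
    F(v)\defeq-\ln\E\exp\Bigl(-\frac12\int_0^TJ_v(t)\msf{B}(t)^2\,dt\Bigr),
\end{equation*}
where $\msf{B}$ is a standard Brownian motion. The \emph{power} and the
\emph{cost} of the profile are
\begin{equation*}
    p(\msf{v})\defeq\frac1T\,\E\iint\msf{v}\,dt\,df,\qquad
    G(\msf{v})\defeq\mc{D}(\msf{v}/\sqrt2)+\E F(\msf{v}).
\end{equation*}
The two terms of $G$ account for limited bandwidth and for timing uncertainty,
respectively. Define
\begin{equation}
    \label{eq:kappa}
    \kappa\defeq\inf\frac{G(\msf{v})+\frac12\ln(1+T)}{T\,p(\msf{v})^{5/4}},
\end{equation}
with the infimum over all durations and all profiles of positive power. No
parameter of the channel appears in this definition.

\begin{theorem}
\label{thm:main}
As $\rho\to0$, the capacity of the Gaussian channel with synchronization
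errors satisfies
\begin{equation*}
    C(\rho)=\frac{\rho}{2}-\bigl(\kappa+o(1)\bigr)
    \sqrt{\frac{\sigma}{\mu}}\;\rho^{5/4}.
\end{equation*}
\end{theorem}

The next theorem shows that $\kappa$ is positive and locates it within a
factor two.

\begin{theorem}
\label{thm:kappa}
Let $\kG\defeq(9\pi^2/125)^{1/4}=0.918\ldots$. Then
$\kG/2\leq\kappa<\kG$.
\end{theorem}

In particular, the wideband slope is zero. The ratio of the energy per bit to
its minimum is $\rho/(2C(\rho))$, and the number of channel uses per bit is
$(\ln2)/C(\rho)$. Eliminating $\rho$ gives the tradeoff between the two.

\begin{corollary}
As $\varepsilon\to0$, the least number of channel uses per bit at which
reliable communication is possible with energy per bit
$(1+\varepsilon)2\eta^2(\ln2)/\mu$ is
\begin{equation*}
    \bigl(32\kappa^4\ln2+o(1)\bigr)\frac{\sigma^2}{\mu^2}\,\varepsilon^{-4}.
\end{equation*}
\end{corollary}

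The constant $\kG$ has an exact meaning as well.

\begin{theorem}
\label{thm:gauss}
As $\rho\to0$, the best rate of Gaussian inputs satisfies
\begin{equation*}
    \CG(\rho)=\frac{\rho}{2}-\bigl(\kG+o(1)\bigr)
    \sqrt{\frac{\sigma}{\mu}}\;\rho^{5/4}.
\end{equation*}
\end{theorem}

This rate is approached by a parabolic low-pass spectrum that occupies a
fraction of about $0.65\sqrt{\mu/\sigma}\,\rho^{3/4}$ of the band. By
Theorem~\ref{thm:kappa}, Gaussian inputs, stationary or not, fail to achieve
the second-order term of capacity.

\begin{remark}
We do not have a closed form for $\kappa$. The $o(1)$ terms depend on the law
of the states, which is held fixed as $\rho\to0$.
\end{remark}

\begin{example}
Suppose that each symbol is deleted with probability $d\in(0,1)$, and let
$\mathrm{SNR}=P/\eta^2$. Then $\mu=1-d$ and $\sigma^2=d(1-d)$, so the capacity
is
\begin{equation*}
    (1-d)\Bigl(\tfrac12\mathrm{SNR}
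    -(\kappa+o(1))\,d^{1/4}\,\mathrm{SNR}^{5/4}\Bigr).
\end{equation*}
This holds for every fixed $d$. If the receiver knew which symbols were
deleted, the second term would be only of order $\mathrm{SNR}^2$.
\end{example}

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Rescaled Channel}

All parameters are tied to one integer $T\to\infty$. Let $h$ be the largest
power of two not exceeding $T^{-40}$, and set
\begin{gather*}
    \Omega\defeq T^8,\qquad
    \Lambda\defeq h^{-1}\lceil he^{\sqrt T}\rceil,\qquad
    \rho_T\defeq(\mu/\sigma)^2\Lambda^{-4},\\
    \tau\defeq\rho_T/\Lambda=\sqrt{\sigma/\mu}\;\rho_T^{5/4},\qquad
    n\defeq\lfloor T/\tau\rfloor.
\end{gather*}
Then $\ln n=O(\sqrt T)$ and $\rho_{T+1}/\rho_T\to1$. By the monotonicity in
Lemma~\ref{lem:coding}, it suffices to prove each bound along a sequence of
SNRs that tends to zero with consecutive ratios tending to one. We call a
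quantity \emph{negligible} if it is $O(T^b\Lambda^{-c})$ for some constants
$b$ and $c>0$. Implied constants may depend on the law of the states and on
objects explicitly held fixed, but are otherwise uniform over inputs.

Put $x_i\defeq\sqrt\mu\,x[i]/\eta$. We identify an input of length $n$ with
the \emph{input waveform} $x$ that equals $x_i/\sqrt\tau$ on
$((i-1)\tau,i\tau]$ and vanishes outside $(0,n\tau]$. The power constraint
becomes $\E\norm{\msf{x}}^2\leq n\rho$, and $n\rho_T=(1-o(1))\Lambda T$.

The receiver clock $\phi$ is the continuous function with $\phi(0)=0$ whose
slope is $\msf{m}_i\defeq\msf{s}[i]/\mu$ on $((i-1)\tau,i\tau)$ for
$1\leq i\leq n$, and one elsewhere. Let $\chi(u)\defeq\min\{t:\phi(t)\geq u\}$
and $\msf{A}g\defeq g\circ\chi$. For deterministic $g$ and $g_1$,
\begin{equation}
    \label{eq:A}
    \ip{\msf{A}g}{g_1}=\int g(t)g_1(\phi(t))\phi'(t)\,dt,\qquad
    \E\norm{\msf{A}g}^2=\norm{g}^2.
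\end{equation}
Let $\msf{y}\defeq\msf{A}\msf{x}+\msf{w}$. The normalized integrals of
$\msf{y}$ over consecutive intervals of length $\tau/\mu$ are a sufficient
statistic. They equal the channel outputs divided by $\eta$, followed by pure
noise. Hence the mutual information of the original channel lies between
$I(\msf{x};\msf{y})$ and $I(\msf{x};\msf{y})+H(\msf{L}_n)$.

For a deterministic input $x$, let $\iota(x)\defeq\mc{I}(\msf{A}x)$ be the
information that the output reveals about the states. The usual identity
$I(\msf{x};\msf{y})=I(\msf{x},\msf{s};\msf{y})-I(\msf{s};\msf{y}\mid\msf{x})$
and~\eqref{eq:A} express the \emph{loss} of a random input as
\begin{equation}
    \label{eq:loss}
    \ell(\msf{x})\defeq\tfrac12\E\norm{\msf{x}}^2-I(\msf{x};\msf{y})
    =\mc{D}(\msf{A}\msf{x})+\E\,\iota(\msf{x}).
\end{equation}
We have to show that the least loss at energy $\Lambda T$ is $(\kappa+o(1))T$.

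\subsection{Time--Frequency Cells}

Cut $[0,T]$ into \emph{segments} $[t_j,t_j+h)$ with $t_j\defeq jh$, and let
$\omega_k\defeq\pi k/h$. Let $\psi^{\sin}_{jk}$ ($k\geq1$) and
$\psi^{\cos}_{jk}$ ($k\geq0$) be the functions $\sin(\omega_k(t-t_j))$ and
$\cos(\omega_k(t-t_j))$, restricted to segment $j$ and scaled to unit norm.
Each family is an orthonormal basis of $L^2[0,T]$.

Let $\nu\defeq\Lambda^2h^2$, which is an integer. For $0\leq l<\Omega/h$,
assign to the cell $[t_j,t_j+h)\times[lh,(l+1)h)$ the $\nu$ sines with
$l\nu<k\leq(l+1)\nu$ and the $\nu$ cosines with $l\nu\leq k<(l+1)\nu$. In
both cases
\begin{equation}
    \label{eq:freq}
    \omega_k/(\pi\Lambda^2)\in[lh,(l+1)h].
\end{equation}
All assigned frequencies are at most $K_0\defeq\pi\Omega\Lambda^2$.

Let $\Pi^{\sin}$ be the projection onto the span of all assigned sines. Let
$v^{\sin}[u]$ be the function whose value on a cell is the energy of $u$ in
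the sines of that cell, divided by $\Lambda h^2$. Define $\Pi^{\cos}$ and
$v^{\cos}[u]$ in the same way. For either family,
\begin{equation}
    \label{eq:prof}
    \iint v[u]=\frac{\norm{\Pi u}^2}{\Lambda},\qquad
    \norm{v[u]-v[u_1]}\leq
    \frac{\norm{\Pi(u-u_1)}(\norm{u}+\norm{u_1})}{\Lambda h}.
\end{equation}

\subsection{Approximation Lemmas}

For any nonnegative step function $v$, and with $\Sigma$ the covariance
operator of $\msf{B}$ on $[0,T]$,
\begin{equation}
    \label{eq:F}
    F(v)=\tfrac12\ln\det(I+\Sigma^{1/2}J_v\Sigma^{1/2})
    =\mc{I}(\sqrt{J_v}\,\msf{B}).
\end{equation}
In particular, $F$ is concave. We also use the Donsker--Varadhan inequality
$D(P\Vert Q)\geq\E_Pg-\ln\E_Qe^g$, which is an equality when $dP/dQ$ is
proportional to $e^g$.

\begin{lemma}
\label{lem:cont}
For arbitrarily dependent $\msf{u}$ and $\msf{r}$,
\begin{equation*}
    |\mc{I}(\msf{u}+\msf{r})-\mc{I}(\msf{u})|
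    \leq\bigl(\E\norm{\msf{u}}^2\,\E\norm{\msf{r}}^2\bigr)^{1/2}
    +\tfrac32\E\norm{\msf{r}}^2.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Split the noise into independent parts of intensities $1/(1+\gamma)$ and
$\gamma/(1+\gamma)$. Revealing $\msf{u}$ plus the first part and $\msf{r}$
plus the second gives
\begin{equation*}
    \mc{I}(\msf{u}+\msf{r})\leq\mc{I}(\sqrt{1+\gamma}\,\msf{u})
    +\tfrac12(1+1/\gamma)\E\norm{\msf{r}}^2.
\end{equation*}
An observation at SNR $1+\gamma$ is equivalent to independent observations at
SNRs $1$ and $\gamma$. So the first term is at most
$\mc{I}(\msf{u})+\gamma\E\norm{\msf{u}}^2/2$. Optimize over $\gamma>0$, and
then exchange the roles of $\msf{u}$ and $\msf{u}+\msf{r}$.
\end{IEEEproof}

The next lemma, proved in Appendix~\ref{apx:linear}, relates the second term
of~\eqref{eq:loss} to $F$. Part~(a) assumes no smoothness of the input.

\begin{lemma}
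\label{lem:linear}
(a) Every input waveform $x$ satisfies
\begin{equation*}
    \iota(x)\geq F(v^{\cos}[x])-O\bigl(\norm{x}^2/(\Lambda T)\bigr),
\end{equation*}
and $\E\norm{\Pi^{\cos}(\msf{A}x-x)}^2$ is a negligible multiple of
$\norm{x}^2$.

(b) Let $g$ be in the range of $\Pi^{\sin}$, and let $x$ be its orthogonal
projection onto the input waveforms. Then
\begin{equation*}
    \iota(x)\leq F(v^{\sin}[g])+O\bigl(\norm{g}^2/(\Lambda T)\bigr),
\end{equation*}
and $\norm{x-g}^2$ and $\E\norm{\msf{A}x-g}^2$ are negligible multiples of
$\norm{g}^2$.
\end{lemma}

The last lemma says that measuring the received energy in each cell amounts to
observing the profile in white noise.

\begin{lemma}
\label{lem:detect}
Let $\msf{v}$ be a profile on the cells above with
$\norm{\msf{v}}\leq T^{O(1)}$ almost surely. Let $\msf{u}$ be a random
waveform with $\E\norm{\msf{u}}^2\leq\Lambda T^{O(1)}$, and let $\msf{w}$ be
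independent of $(\msf{u},\msf{v})$. If $\E\norm{v[\msf{u}]-\msf{v}}$ is
negligible for one of the two families, then
\begin{equation*}
    \mc{D}(\msf{u})\geq\mc{D}(\msf{v}/\sqrt2)-o(1),\qquad
    I(\msf{v};\msf{u}+\msf{w})\geq\mc{I}(\msf{v}/\sqrt2)-o(1).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
There are $T^{O(1)}$ cells. For each cell $c$, with projection $\Pi_c$, set
\begin{equation*}
    \msf{V}_c\defeq\frac{\norm{\Pi_c(\msf{u}+\msf{w})}^2-\nu}{\sqrt{2\nu}}
    =\frac{h\,v[\msf{u}](c)}{\sqrt2}
    +\frac{2\ip{\Pi_c\msf{u}}{\msf{w}}}{\sqrt{2\nu}}
    +\frac{\norm{\Pi_c\msf{w}}^2-\nu}{\sqrt{2\nu}}.
\end{equation*}
The middle term has negligible second moment. The last terms are independent
standardized chi-square variables. By the mean central limit
theorem~\cite{goldstein10}, each can be coupled to a standard normal variable
with expected distance $O(\nu^{-1/2})$. Let
$\msf{a}_c\defeq h\msf{v}(c)/\sqrt2$; these are the coordinates of
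$\msf{v}/\sqrt2$ in the orthonormal system of cell indicators. We obtain a
standard Gaussian vector $\msf{z}$, independent of $\msf{a}$, for which
$\E\norm{\msf{V}-\msf{a}-\msf{z}}$ is negligible.

Define
\begin{equation*}
    g(V)\defeq\ln\E\,e^{\ip{\msf{a}}{V}-\norm{\msf{a}}^2/2},\qquad
    g_1(a,V)\defeq\ip{a}{V}-\tfrac12\norm{a}^2-g(V).
\end{equation*}
Both are $T^{O(1)}$-Lipschitz in $V$. Therefore
\begin{align*}
    \E g(\msf{V})&=\E g(\msf{a}+\msf{z})+o(1)=\mc{D}(\msf{v}/\sqrt2)+o(1),\\
    \E g_1(\msf{a},\msf{V})&=\E g_1(\msf{a},\msf{a}+\msf{z})+o(1)
    =\mc{I}(\msf{v}/\sqrt2)+o(1).
\end{align*}
Under pure noise, the chi-square moment generating function gives
$\ln\E e^{a_c\msf{V}_c}=a_c^2/2+O(a_c^3/\sqrt\nu)$, so that
$\ln\E e^{g(\msf{V})}=o(1)$. Moreover, $\E e^{g_1(\msf{a},V)}=1$ for every
fixed $V$. Both claims now follow from the Donsker--Varadhan inequality.
\end{IEEEproof}

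\section{Proof of Lower Bound in Theorem~\ref{thm:main}}
\label{sec:lower}

The input has two layers. The transmitter first draws a profile, and then
draws a Gaussian waveform whose local spectrum is given by that profile. Both
layers carry information. Lemma~\ref{lem:coding} turns this input into a code.

\emph{Encoding:} Fix a profile $\msf{v}_0$ of duration $T_0$ and power
$p_0>0$, and let $G_0\defeq G(\msf{v}_0)+\frac12\ln(1+T_0)$. Let $\msf{v}$ be
the profile of duration $T$ made of $\lfloor T/T_0\rfloor$ consecutive
independent copies of $\msf{v}_0$, followed by zeros. For large $T$, it is a
profile on the cells of Section~\ref{sec:prelim}. Given $\msf{v}$, let
$\msf{g}$ have independent centered Gaussian sine coefficients, with variance
$\msf{v}(c)/\Lambda$ in cell $c$. The input $\msf{x}$ is the projection of
$\msf{g}$ onto the input waveforms. By Lemma~\ref{lem:linear}(b), its SNR is
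\begin{equation*}
    \rho_T'\defeq\E\norm{\msf{x}}^2/n=(p_0+o(1))\rho_T.
\end{equation*}

\emph{Cost of the Profile:} We claim that
\begin{equation}
    \label{eq:concat}
    G(\msf{v})\leq G_0T/T_0.
\end{equation}
The term $\mc{D}$ is additive over independent copies. For $F$, fix $v$ and
use~\eqref{eq:F}. Expand the mutual information by the chain rule over the
increments of $\msf{B}$ during the successive copies. Each copy vanishes
during its first unit of time. So the observations after copy $j$ depend on
the increments during copy $j$ only through $\msf{B}(jT_0+1)$. Given the
earlier increments, this variable is an observation of an $\mc{N}(0,T_0)$
increment in independent $\mc{N}(0,1)$ noise. The $j$th term is therefore at
most the value of $F$ for copy $j$ plus $\frac12\ln(1+T_0)$, which
proves~\eqref{eq:concat}.

\emph{Loss Analysis:} Since $\E(v^{\sin}[\msf{g}]\mid\msf{v})=\msf{v}$,
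Lemma~\ref{lem:linear}(b) and the concavity of $F$ give
\begin{equation}
    \label{eq:ach1}
    \E\,\iota(\msf{x})\leq\E F(\msf{v})+O(1).
\end{equation}
For the other term of~\eqref{eq:loss}, write
\begin{equation*}
    \mc{D}(\msf{A}\msf{x})
    =\E D(P_{\msf{y}\mid\msf{v}}\Vert P_{\msf{w}})-I(\msf{v};\msf{y}).
\end{equation*}
Let $Q$ be the covariance matrix of $(\msf{x}_i)$ given $\msf{v}=v$. Given
also the states, $\msf{A}\msf{x}$ is centered Gaussian, with covariance
entries $\sqrt{\msf{m}_i\msf{m}_j}\,Q_{ij}$ in an orthonormal system.
Convexity of divergence and the inequality $u-\ln(1+u)\leq u^2/2$ yield
\begin{equation*}
    D(P_{\msf{y}\mid v}\Vert P_{\msf{w}})
    \leq\frac14\sum_{i,j}\E(\msf{m}_i\msf{m}_j)Q_{ij}^2
    =\frac14\sum_{i,j}Q_{ij}^2+\frac{\sigma^2}{4\mu^2}\sum_iQ_{ii}^2.
\end{equation*}
Projection does not increase the Hilbert--Schmidt norm, so
$\sum_{i,j}Q_{ij}^2\leq\sum_c\nu v(c)^2/\Lambda^2=\norm{v}^2$. The last sum
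is negligible, since $Q_{ii}=O(\tau K_0/\Lambda)$ and $\tr Q=O(\Lambda T)$.

Given $\msf{v}$, each value of $v^{\sin}[\msf{g}]$ has variance $O(1/\nu)$.
Together with Lemma~\ref{lem:linear}(b) and~\eqref{eq:prof}, this shows that
$\E\norm{v^{\sin}[\msf{A}\msf{x}]-\msf{v}}$ is negligible.
Lemma~\ref{lem:detect} then gives
\begin{equation}
    \label{eq:ach2}
    \mc{D}(\msf{A}\msf{x})
    \leq\tfrac14\E\norm{\msf{v}}^2-\mc{I}(\msf{v}/\sqrt2)+o(1)
    =\mc{D}(\msf{v}/\sqrt2)+o(1).
\end{equation}

By \eqref{eq:concat}--\eqref{eq:ach2}, $\ell(\msf{x})\leq G_0T/T_0+O(1)$.
Lemma~\ref{lem:coding} implies that
\begin{equation*}
    \frac{\rho_T'}{2}-C(\rho_T')
    \leq\frac{\ell(\msf{x})+O(\sqrt T)}{n}
    \leq\Bigl(\frac{G_0}{T_0p_0^{5/4}}+o(1)\Bigr)
    \sqrt{\frac{\sigma}{\mu}}\,(\rho_T')^{5/4}.
\end{equation*}
Taking the infimum over $\msf{v}_0$ proves the lower bound.\hfill\IEEEQED

\section{Proof of Upper Bound in Theorem~\ref{thm:main}}
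\label{sec:upper}

We associate a profile with an arbitrary input. Let $\msf{x}$ be a random
input waveform of finite expected energy that vanishes on $[0,1]$, and set
\begin{equation*}
    \bar p\defeq\E\norm{\msf{x}}^2/(\Lambda T),\qquad
    N\defeq1+\bar p+\ell(\msf{x})/T.
\end{equation*}
Let $\mc{E}$ be the event $\norm{\msf{x}}^2>\Lambda T^{11}$, so that
$\Pp(\mc{E})\leq NT^{-10}$. Let $\msf{x}^\circ$ equal zero on $\mc{E}$ and
$\msf{x}$ otherwise. Then $\msf{v}\defeq v^{\cos}[\msf{x}^\circ]$ is a profile
of duration $T$. We show that
\begin{align}
    \label{eq:cost}
    G(\msf{v})&\leq\ell(\msf{x})+O(N),\\
    \label{eq:power}
    p(\msf{v})&\geq\bar p-O(N/T).
\end{align}
The second inequality is the harder one. It says that an input with small loss
has little energy at high frequencies or in unusually strong codewords.

\emph{Cost of the Profile:} By convexity and the chain rule,
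\begin{equation*}
    \mc{D}(\msf{A}\msf{x}^\circ)
    \leq\Pp(\mc{E}^c)D(P_{\msf{y}\mid\mc{E}^c}\Vert P_{\msf{w}})
    \leq\mc{D}(\msf{A}\msf{x})+\ln2.
\end{equation*}
By Lemma~\ref{lem:linear}(a) and~\eqref{eq:prof}, Lemma~\ref{lem:detect}
applies with $\msf{u}=\msf{A}\msf{x}^\circ$. Hence
$\mc{D}(\msf{v}/\sqrt2)\leq\mc{D}(\msf{A}\msf{x})+O(1)$.
Lemma~\ref{lem:linear}(a) also gives
$\E F(\msf{v})\leq\E\,\iota(\msf{x})+O(N)$. Adding the two bounds
proves~\eqref{eq:cost}.

\emph{Rough Intervals Reveal the Clock:} Fix a realization $x$. Extend it by
zeros, and extend the states to an infinite i.i.d.\ sequence; this does not
change the output. Let $q$ be the greatest common divisor of the differences
between possible values of a state. Call a dyadic interval $\mc{B}$ of $M$
symbol indices \emph{rough} if
\begin{equation}
    \label{eq:rough}
    \sum_{i\in\mc{B}}(x_i-x_{i+k})^2\geq1
\end{equation}
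for $k=1$ or for some positive multiple $k\leq\sqrt M$ of $q$. We claim that
there is a constant $M_0$ such that, for each $M\geq M_0$,
\begin{equation}
    \label{eq:count}
    \#\{\text{rough intervals of length }M\}=O(1+\iota(x)).
\end{equation}

Disregard the first interval of length $M$. For a rough interval
$\mc{B}=(b,b+M]$, let $\mc{B}^+\defeq(b-M,b+2M]$. At least a third of these
intervals can be chosen with disjoint enlargements. By the chain rule, it
suffices to show that
\begin{equation}
    \label{eq:local}
    I\bigl(\msf{s}_{\mc{B}^+};\msf{y}\bigm|\msf{s}[1],\dots,\msf{s}[b-M]\bigr)
\end{equation}
is bounded below by a positive constant. Fix the earlier states, and let $P_s$
be the output law given $\msf{s}_{\mc{B}^+}=s$. For any coupling of two copies
$\msf{s},\msf{s}'$ of $\msf{s}_{\mc{B}^+}$, Pinsker's inequality and the
triangle inequality bound the mutual information from below by
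$\frac12(\E\,d_{\mathrm{TV}}(P_{\msf{s}},P_{\msf{s}'}))^2$. It is thus enough
to find a coupling under which, with probability bounded below, the two
noiseless outputs are a constant distance apart on a window where both are
determined.

Suppose first that~\eqref{eq:rough} holds for a multiple $k$ of $q$. Sums of
$M$ and of $M+k$ states lie in the same residue class modulo $q$, and their
means differ by at most $\mu\sqrt M$. By the local limit
theorem~\cite[Ch.~VII]{petrov75}, for $M\geq M_0$ we can arrange that
\begin{equation*}
    \sum_{b-M<i\leq b}\msf{s}[i]=\sum_{b-M<i\leq b+k}\msf{s}'[i]
\end{equation*}
with probability bounded below. Independently of this, set
$\msf{s}'[i+k]=\msf{s}[i]$ for $i\in\mc{B}$, and draw the remaining states
independently. When the sums agree, symbol $i\in\mc{B}$ in one output occupies
the same positions as symbol $i+k$ in the other. The squared distance on these
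positions is $\sum_{i\in\mc{B}}\msf{m}_i(x_i-x_{i+k})^2$.

Suppose next that~\eqref{eq:rough} holds for $k=1$. The indices $i\in\mc{B}$
of one parity contribute at least $1/2$. Obtain $\msf{s}'$ by exchanging
$\msf{s}[i]$ and $\msf{s}[i+1]$ for these $i$. The squared distance is then
$\sum_i|\msf{m}_i-\msf{m}_{i+1}|(x_i-x_{i+1})^2$, summed over the same
indices.

In both cases the sum has mean bounded below, and its second moment is at most
a constant times its squared mean. By the Paley--Zygmund inequality, it
exceeds a positive constant with probability bounded below. This
bounds~\eqref{eq:local} and proves~\eqref{eq:count}.

\emph{Piecewise Constant Approximation:} We use a stopping-time partition of
Calder\'on--Zygmund type. Start from the smallest dyadic interval containing
$\{1,\dots,n\}$, and keep halving every rough interval of length at least
$M_0$. Call the final intervals \emph{leaves}, and let $\msf{R}$ be their
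number. There are $O(\sqrt T)$ possible lengths, so \eqref{eq:count}
and~\eqref{eq:loss} give
\begin{equation}
    \label{eq:R}
    \E\msf{R}=O\bigl((1+\ell(\msf{x}))\sqrt T\bigr)=O(NT^2).
\end{equation}

Let $\alpha\defeq\sqrt\Lambda/T$. Cut each leaf of length $M\geq M_0$ into
\emph{pieces} of length $W$, the largest power of two not exceeding
$\min\{M,\alpha\sqrt M\}$. Cut shorter leaves into single symbols. A leaf then
has at most $M_0+2\sqrt M/\alpha$ pieces. Let $\bar{\msf{x}}$ be the
projection of $\msf{x}$ onto the waveforms that are constant on every piece.

On a leaf $\mc{B}$ of length $M\geq M_0$, the quantity
$\Delta_k\defeq(\sum_{i,i+k\in\mc{B}}(x_i-x_{i+k})^2)^{1/2}$ is subadditive in
$k$. Since the leaf is not rough, $\Delta_k\leq q$ for $k\leq\sqrt M$, and so
$\Delta_k=O(1+k/\sqrt M)$ for all $k$. The squared approximation error on the
leaf is at most $W^{-1}\sum_{k<W}\Delta_k^2=O(\alpha^2)$. By~\eqref{eq:R},
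\begin{equation}
    \label{eq:approx}
    \E\norm{\msf{x}-\bar{\msf{x}}}^2=O(N\Lambda).
\end{equation}

\emph{Bursts Carry Little Energy:} Call a leaf \emph{exceptional} if its
length is at most $nT^{-12}$ or if $\mc{E}$ occurs. Write
$\bar{\msf{x}}=\msf{x}^{\mathrm{exc}}+\msf{x}^{\mathrm{reg}}$, where the first
term is the restriction to the exceptional leaves. The number $\msf{k}$ of
pieces in these leaves satisfies
\begin{equation*}
    \msf{k}\leq M_0\msf{R}+\frac{2\sqrt{2n}}{\alpha}
    \bigl(T^{-6}\msf{R}+\sqrt{\msf{R}}\,1_{\mc{E}}\bigr).
\end{equation*}
Since $\sqrt n/\alpha=O(\Lambda^2T^2)$, the bound~\eqref{eq:R} and the
Cauchy--Schwarz inequality give $\E\msf{k}=O(N\Lambda^2T^{-2})$.

Let $\msf{U}$ be any discrete function of $\msf{x}$, and let $Q_{\msf{U}}$ be
the second-moment matrix of $(\msf{x}_i)$ given $\msf{U}$. Reveal $\msf{U}$
and the states to the receiver. The Gaussian maximum-entropy bound and the
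concavity of $\ln\det$ give
\begin{equation*}
    I(\msf{x};\msf{y})-H(\msf{U})
    \leq\tfrac12\E\ln\det\bigl(I+Q_{\msf{U}}^{1/2}\diag(\msf{m}_i)
    Q_{\msf{U}}^{1/2}\bigr)
    \leq\tfrac12\E\ln\det(I+Q_{\msf{U}}).
\end{equation*}
It follows that
\begin{equation}
    \label{eq:cov}
    \E\bigl(\tr Q_{\msf{U}}-\ln\det(I+Q_{\msf{U}})\bigr)
    \leq2\ell(\msf{x})+2H(\msf{U}).
\end{equation}

Take $\msf{U}$ to consist of $1_{\mc{E}}$ and the partition into leaves. The
partition has a prefix-free description with $2\msf{R}-1$ bits, so
$H(\msf{U})=O(NT^2)$. Apply Hadamard's inequality to~\eqref{eq:cov}, in an
orthonormal basis that contains the normalized indicators of the exceptional
pieces. Since $u-\ln(1+u)\geq\lambda u-\lambda^2$ for $u\geq0$ and
$0\leq\lambda\leq1/2$, we get
\begin{equation*}
    \lambda\E\norm{\msf{x}^{\mathrm{exc}}}^2-\lambda^2\E\msf{k}\leq O(NT^2).
\end{equation*}
The choice $\lambda=T^2/\Lambda$ yields
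\begin{equation}
    \label{eq:exc}
    \E\norm{\msf{x}^{\mathrm{exc}}}^2=O(N\Lambda).
\end{equation}

\emph{The Remainder Is Low-Pass:} Every piece of a nonexceptional leaf has
duration at least $w_0\defeq\Lambda^{-2}T^{-7}$ for large $T$. On each
segment, extend $\msf{x}^{\mathrm{reg}}$ evenly and then $2h$-periodically.
A shift by $u$ changes this extension only within distance $|u|$ of the ends
of pieces. The squared $L^2$ norms of the changes over one period, summed over
the segments, are therefore
$O(|u|/w_0)\norm{\msf{x}^{\mathrm{reg}}}^2$. Average over $u\in[0,2/K_0]$ and
use Parseval's identity. The average of $1-\cos(\omega u)$ is at least $1/2$
for $\omega\geq K_0$. Hence the energy of $\msf{x}^{\mathrm{reg}}$ in the
unassigned cosines is
\begin{equation}
    \label{eq:high}
    O\bigl(\norm{\msf{x}^{\mathrm{reg}}}^2/(K_0w_0)\bigr)
    =O(\norm{\msf{x}}^2/T).
\end{equation}
On $\mc{E}$ we have $\msf{x}^{\mathrm{reg}}=0$. Thus \eqref{eq:approx},
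\eqref{eq:exc}, and \eqref{eq:high} give
\begin{equation*}
    \E\norm{\msf{x}}^2-\E\norm{\Pi^{\cos}\msf{x}^\circ}^2
    =\E\norm{\msf{x}-\Pi^{\cos}\msf{x}^\circ}^2=O(N\Lambda).
\end{equation*}
By~\eqref{eq:prof}, this proves~\eqref{eq:power}.

\emph{Conclusion:} By~\eqref{eq:kappa},
$G(\msf{v})\geq\kappa Tp(\msf{v})^{5/4}-\frac12\ln(1+T)$. Bound $p^{5/4}$ from
below by its tangent at a fixed $p_0>0$, and insert \eqref{eq:cost}
and~\eqref{eq:power}. The contribution of $\ell(\msf{x})$ to $N$ can be moved
to the left-hand side, and we obtain
\begin{equation}
    \label{eq:tangent}
    \frac{\ell(\msf{x})}{T}
    \geq\frac{\kappa}{4}\bigl(5p_0^{1/4}\bar p-p_0^{5/4}\bigr)
    -o(1)(1+\bar p),
\end{equation}
uniformly in $\msf{x}$.

Finally, take any input of length $n'\defeq n-\lceil1/\tau\rceil$, and prefix
it with zeros to obtain $\msf{x}$. Its output can be read off from $\msf{y}$
once the output lengths of the prefix and of the whole block are known. These
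lengths have entropy $O(\sqrt T)$. By~\eqref{eq:tangent} with $p_0=1$, the
mutual information of the input is at most
\begin{equation}
    \label{eq:block}
    T\Bigl(\frac{\Lambda\bar p}{2}-\frac{\kappa}{4}(5\bar p-1)
    +o(1)(1+\bar p)\Bigr).
\end{equation}
For large $T$, this is an increasing affine function of $\bar p$. At SNR
$\rho_T$, we have $\bar p\leq n'\rho_T/(\Lambda T)=1-o(1)$. Hence
$C_{n'}(\rho_T)\leq n'\rho_T/2-(\kappa-o(1))T$, and Lemma~\ref{lem:coding}
gives $C(\rho_T)\leq\rho_T/2-(\kappa-o(1))\tau$, as required.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:kappa}}
\label{sec:kappa}

\emph{Lower Bound:} We use two inequalities. First, for any function
$S(f)\geq0$ and any $\lambda,b>0$, pointwise minimization gives
\begin{equation}
    \label{eq:point}
    \int_0^\infty\Bigl(\frac{S^2}{4}+\frac{\pi^2f^2b^2}{2}S-\lambda S\Bigr)df
    \geq-\int_0^\infty\Bigl(\lambda-\frac{\pi^2f^2b^2}{2}\Bigr)_+^2df
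    =-\frac{Z}{b},
\end{equation}
where $Z\defeq8\sqrt2\,\lambda^{5/2}/(15\pi)$. For a profile of power $p>0$,
we choose $\lambda=\frac54\kG p^{1/4}$, which makes
$\lambda p-2Z^2=\kG p^{5/4}$.

The second inequality is an entropic form of the ground-state bound for the
hydrogen atom. Let $\mc{W}_r$ be Wiener measure in dimension $r\geq2$. Under
$\mc{W}_r$, the Bessel equation~\cite[Ch.~XI]{revuz99} shows that
$|\msf{U}(T)|-\frac{r-1}{2}\int_0^T|\msf{U}(t)|^{-1}dt$ is $\mc{N}(0,T)$.
By the Donsker--Varadhan inequality, every $r$-dimensional process $\msf{U}$
with $\E|\msf{U}(T)|^2\leq rT$ therefore satisfies
\begin{equation}
    \label{eq:bessel}
    D(P_{\msf{U}}\Vert\mc{W}_r)
    \geq\frac{\gamma(r-1)}{2}\,\E\int_0^T\frac{dt}{|\msf{U}(t)|}
    -\gamma\sqrt{rT}-\frac{\gamma^2T}{2}
\end{equation}
for all $\gamma>0$.

Let $\msf{v}$ be a profile of duration $T$ and power $p$. Given $\msf{v}$,
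draw a planar path $\msf{U}$ whose density with respect to $\mc{W}_2$ is
proportional to $\exp(-\frac12\int J_{\msf{v}}|\msf{U}|^2)$. This tilt reduces
the covariance, so $\E|\msf{U}(T)|^2\leq2T$. By the definition of $F$,
\begin{equation*}
    2\E F(\msf{v})=I(\msf{v};\msf{U})+D(P_{\msf{U}}\Vert\mc{W}_2)
    +\tfrac12\E\int J_{\msf{v}}|\msf{U}|^2.
\end{equation*}
Let $\bar{\msf{v}}\defeq\E(\msf{v}\mid\msf{U})$. The divergence of a law from
white noise is at least half the squared norm of its mean. Conditioning on
$\msf{U}$ and using data processing thus gives
\begin{equation*}
    \mc{D}(\msf{v}/\sqrt2)
    \geq\tfrac14\E\norm{\bar{\msf{v}}}^2-I(\msf{v};\msf{U}).
\end{equation*}
When the last two relations are added, the mutual information cancels.
Apply~\eqref{eq:point} with $S=\bar{\msf{v}}(t,\cdot)$ and $b=|\msf{U}(t)|$,
and then~\eqref{eq:bessel} with $r=2$ and $\gamma=2Z$. We find
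\begin{align*}
    2G(\msf{v})\geq\mc{D}(\msf{v}/\sqrt2)+2\E F(\msf{v})
    &\geq\lambda pT+D(P_{\msf{U}}\Vert\mc{W}_2)
    -Z\,\E\int_0^T\frac{dt}{|\msf{U}(t)|}\\
    &\geq\kG p^{5/4}T-2Z\sqrt{2T}.
\end{align*}
Apply this to the concatenations in~\eqref{eq:concat} and let $T\to\infty$.
Then $2G_0/T_0\geq\kG p_0^{5/4}$ for every profile $\msf{v}_0$, and so
$\kappa\geq\kG/2$.

\emph{Upper Bound:} Let $S(f)\geq0$ be a compactly supported dyadic step
function with $\int S=1$, and let $g_0\defeq\pi(\int f^2S)^{1/2}$. Let
$\msf{b}(t)$ take independent equiprobable values $\pm1$ on successive unit
intervals. For $0\leq\varepsilon\leq1/2$, consider the profile
\begin{equation}
    \label{eq:flicker}
    \msf{v}(t,f)\defeq(1+\varepsilon\msf{b}(t))S(f),\qquad 1\leq t\leq T.
\end{equation}
Each unit interval amounts to one scalar Gaussian observation with mean
$(1\pm\varepsilon)\norm{S}/\sqrt2$. Separating the average of this mean and
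using $D\leq\ln(1+\chi^2)$ for the rest gives
\begin{equation*}
    \mc{D}(\msf{v}/\sqrt2)/T
    \leq\tfrac14\norm{S}^2+\ln\cosh(\varepsilon^2\norm{S}^2/2).
\end{equation*}

To bound $F$, fix the signs. Let $\beta\defeq g_0^2e^{-4g_0}/6$ and
$g(t)\defeq g_0(1+\beta\varepsilon\msf{b}(t))$. The process
$d\msf{U}=-g\msf{U}\,dt+d\msf{B}$, started at zero, has variance $V(t)$ with
$V'=1-2gV$. In particular, $V\leq1/g_0$ and $\int2gV\leq T$. Its divergence
from $\mc{W}_1$ is $\frac12\int g^2V$. By the Donsker--Varadhan inequality,
\begin{equation*}
    2F(\msf{v})\leq\int\bigl(g^2+g_0^2(1+\varepsilon\msf{b})\bigr)V
    \leq g_0T+g_0\beta^2\varepsilon^2T+g_0^2\varepsilon\int\msf{b}V.
\end{equation*}
For integer $j$ and $0<u<1$, we have
$V(j+u)=V(j)e^{-2gu}+\int_0^ue^{-2gt}dt$. The derivative of this expression
in $g$ is at most $-u^2e^{-4g_0}$ for $g\leq2g_0$. Since $V(j)$ is independent
of the current sign,
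$\E(\msf{b}V)(j+u)\leq-g_0\beta\varepsilon u^2e^{-4g_0}$. It follows that
$2\E F(\msf{v})\leq g_0T(1-\beta^2\varepsilon^2)$. Letting $T\to\infty$
in~\eqref{eq:kappa},
\begin{equation}
    \label{eq:kupper}
    \kappa\leq\tfrac14\norm{S}^2+\tfrac12g_0-\tfrac12g_0\beta^2\varepsilon^2
    +\tfrac18\norm{S}^4\varepsilon^4.
\end{equation}

Now let $S$ tend to the parabola
\begin{equation*}
    S^\star(f)\defeq\frac{3}{2f_0}\Bigl(1-\frac{f^2}{f_0^2}\Bigr)_+,\qquad
    f_0^2\defeq\frac{3}{\pi\sqrt5},
\end{equation*}
a shape familiar from kernel estimation~\cite{epanechnikov69}. The first two
terms of~\eqref{eq:kupper} tend to $3/(10f_0)+\pi f_0/(2\sqrt5)=\kG$. The
remaining two have a negative sum for small $\varepsilon>0$. Hence
$\kappa<\kG$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:gauss}}
\label{sec:gauss}

Gaussian inputs correspond to deterministic profiles. For the lower bound,
take $\msf{v}_0$ in Section~\ref{sec:lower} to be the
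profile~\eqref{eq:flicker} with $\varepsilon=0$. The input is then Gaussian,
so the bound proved there holds for $\CG$. By the computation leading
to~\eqref{eq:kupper}, the resulting constant can be made at most $\kG$ plus an
arbitrarily small amount.

For the upper bound, we first show that every deterministic profile $v$ of
duration $T$ and power $p$ satisfies
\begin{equation}
    \label{eq:det}
    G(v)\geq\kG p^{5/4}T-O(p^{5/8}\sqrt T).
\end{equation}
Let $P_v$ be $\mc{W}_1$ tilted by $\exp(-\frac12\int J_v\msf{B}^2)$, and let
$V(t)\leq t$ be its variance function. Then
$F(v)=D(P_v\Vert\mc{W}_1)+\frac12\int J_vV$. Apply~\eqref{eq:bessel} with
$\gamma=2Z\sqrt r$ to $r$ independent paths of law $P_v$, and use
$\E|\msf{U}(t)|^{-1}\geq(rV(t))^{-1/2}$. Dividing by $r$ and letting
$r\to\infty$ gives
\begin{equation*}
    D(P_v\Vert\mc{W}_1)\geq Z\int_0^TV^{-1/2}\,dt-2Z\sqrt T-2Z^2T.
\end{equation*}
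Since $\mc{D}(v/\sqrt2)=\norm{v}^2/4$, inequality~\eqref{eq:point} with
$b=\sqrt{V(t)}$ now yields~\eqref{eq:det}.

In the notation of Section~\ref{sec:upper}, we claim that every Gaussian
$\msf{x}$ satisfies
\begin{equation}
    \label{eq:gtangent}
    \ell(\msf{x})/T\geq\tfrac14\kG(5\bar p-1)-o(1)(1+\bar p).
\end{equation}
If $\bar p\geq49$, this follows from~\eqref{eq:tangent} with $p_0=81$ and from
$\kappa\geq\kG/2$. If $\bar p<49$ and $\ell(\msf{x})>62T$, it is immediate.
We may therefore assume that $N=O(1)$.

By~\eqref{eq:cov} with constant $\msf{U}$, the covariance of $\msf{x}$ then
has operator norm $O(T)$. The Gaussian Poincar\'e inequality gives
$\var(\norm{\Pi\msf{x}}^2)=O(\Lambda T^2)$ for every orthogonal projection
$\Pi$. Consequently $\Pp(\mc{E})$ and the variances of the values of
$v^{\cos}[\msf{x}]$ are negligible. So is $\E\norm{\msf{v}-\bar v}$, where
$\bar v\defeq\E\msf{v}$. Since
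$(\sqrt{J_v}-\sqrt{J_{\bar v}})^2\leq|J_v-J_{\bar v}|$, Lemma~\ref{lem:cont}
and~\eqref{eq:F} give $\E F(\msf{v})\geq F(\bar v)-o(1)$. Also
$\mc{D}(\msf{v}/\sqrt2)\geq\norm{\bar v}^2/4$, so that
$G(\msf{v})\geq G(\bar v)-o(1)$. Combining this with \eqref{eq:cost},
\eqref{eq:power}, and \eqref{eq:det} proves~\eqref{eq:gtangent}.

Thus~\eqref{eq:block} holds for Gaussian inputs with $\kG$ in place of
$\kappa$. Cut a long Gaussian input into blocks of length $n'$, each of which
is Gaussian. As in Appendix~\ref{apx:coding}, the mutual information is at
most the sum over the blocks, up to a logarithmic term.
Since~\eqref{eq:block} is affine in the energy of the block, summing gives
$\CG(\rho_T)\leq\rho_T/2-(\kG-o(1))\tau$.\hfill\IEEEQED

\appendices

\section{Proof of Lemma~\ref{lem:coding}}
\label{apx:coding}

The bound on $H(\msf{L}_n)$ follows by comparison with the geometric
distribution. Revealing the states gives
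$C_n(\rho)\leq\frac n2\ln(1+\rho)\leq n\rho/2$. Mixing input distributions
shows that $C_n$ is concave.

For the converse, cut an input of length $n_1$ into blocks of length $n$, and
reveal the output length of each block. The channel becomes memoryless across
blocks, so the mutual information is at most the sum over the blocks. An
incomplete last block contributes $O(\ln n_1)$. Concavity and Fano's
inequality give $nC(\rho)\leq C_n(\rho)$.

For achievability, fix a distribution on blocks with expected energy below
$nP$ and mutual information $I$. Draw codewords consisting of $r$ independent
blocks, and fix $\delta>0$. The decoder tries every segmentation of the output
whose sequence of $r$ lengths has probability at least
$e^{-r(H(\msf{L}_n)+\delta)}$. It accepts a codeword if the information
density exceeds $r(I-\delta)$ for one of these segmentations.

By the law of large numbers, the transmitted codeword is accepted and meets
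the energy constraint with probability tending to one. There are at most
$e^{r(H(\msf{L}_n)+\delta)}$ segmentations. For each of them, Markov's
inequality shows that an independent codeword is accepted with probability at
most $e^{-r(I-\delta)}$. Codewords that violate the constraint can be replaced
by zero at the transmitter. Hence every rate below $(I-H(\msf{L}_n))/n$ is
achievable, and continuity of $C_n$ gives the stated bound.

Finally, concatenating independent Gaussian inputs gives a Gaussian input.
Its mutual information is at least the sum of those of the parts, less the
entropies of their output lengths. Thus
$\liminf_{n_1}C_{\mathrm G,n_1}/n_1\geq(C_{\mathrm G,n}-H(\msf{L}_n))/n$ for
every $n$, and the limit $\CG$ exists. Concatenating inputs of different
powers shows that $\CG$ is concave. So $\rho/2-C$ and $\rho/2-\CG$ are convex,
nonnegative, and zero at the origin, and hence nondecreasing.\hfill\IEEEQED

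\section{Proof of Lemma~\ref{lem:linear}}
\label{apx:linear}

\emph{The Clock:} Let $\theta(t)\defeq\phi(t)-t$ and
$\delta\defeq\sup_t|\theta(t)|$. By Doob's inequality,
$\E\delta^4=O(T^2\Lambda^{-10})$. The increments of $\Lambda^{5/2}\theta$ over
single symbols are i.i.d., with mean zero, variance $\tau$, and fourth moment
$O(\tau^2)$. By Skorokhod's embedding~\cite[Theorem~37.7]{billingsley95}, we
may assume that $\theta(i\tau)=\Lambda^{-5/2}\msf{B}(\msf{t}_i)$ for
$i\leq n$. Here the $\msf{t}_i$ are stopping times whose increments are
i.i.d., with mean $\tau$ and second moment $O(\tau^2)$.

Let $\hat\theta$ equal $\Lambda^{-5/2}\msf{B}(t_j)$ on segment $j$. Uniformly
in $t\in[0,T)$,
\begin{equation}
    \label{eq:couple}
    \E\bigl(\theta(t)-\hat\theta(t)\bigr)^2
    +\E\bigl(\theta(\chi(t))-\hat\theta(t)\bigr)^2=O(h\Lambda^{-5}).
\end{equation}
For the first term, use
$\E(\msf{B}(\msf{t}_i)-\msf{B}(t_j))^2=\E|\msf{t}_i-t_j|\leq h+O(\sqrt{T\tau})$
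with $i=\lfloor t/\tau\rfloor$; the variation of $\theta$ within one symbol
contributes $O(\tau^2)$. For the second, note that
$\chi(t)-t=-\theta(\chi(t))$ has absolute value at most $\delta$. Hence
\begin{equation*}
    |\theta(\chi(t))-\theta(t)|
    \leq\sup_{|u|\leq h}|\theta(t+u)-\theta(t)|+2\delta^2/h,
\end{equation*}
and Doob's inequality applies again.

\emph{Trigonometric Polynomials:} Let $K\geq1/h$. Suppose that $g$ vanishes
outside $[0,T]$ and is, on each segment, a sine polynomial or a cosine
polynomial with frequencies at most $K$. By the Cauchy--Schwarz inequality,
its squared suprema on the segments sum to $O(K)\norm{g}^2$. Its derivative
inside the segments has norm at most $K\norm{g}$. Treating points near the
ends of segments separately, we get
\begin{equation}
    \label{eq:shift}
    \norm{g(\cdot+u)-g}^2=O(K|u|)\norm{g}^2
\end{equation}
for $|u|\leq1/K$. For larger $|u|$ the same bound is trivial.

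Let $\Pi_K$ be the projection onto the sines with $\omega_k\leq K$. A function
$g$ in its range is Lipschitz on $\R$, and~\eqref{eq:shift} applies to $g'$.
For any measurable $\vartheta(t)$ with $|\vartheta|\leq\delta$,
\begin{equation*}
    |g(t+\vartheta)-g(t)-\vartheta g'(t)|^2
    \leq\delta\int_{-\delta}^{\delta}|g'(t+u)-g'(t)|^2\,du.
\end{equation*}
Integrating over $t$ gives
\begin{equation}
    \label{eq:taylor}
    \norm{g(\cdot+\vartheta)-g-\vartheta g'}^2=O(K^3\delta^3)\norm{g}^2.
\end{equation}

\emph{Part (a):} Since $x$ need not be smooth, we move the time change onto
the test functions. Let
$\Gamma(u)\defeq\sum_{j}\sum_{0<\omega_k\leq K}\psi^{\sin}_{jk}(u)\psi^{\sin}_{jk}$.
This vector-valued function has norm $O(K^{1/2})$ and is
$O(K^{3/2})$-Lipschitz. By~\eqref{eq:A},
\begin{equation*}
    \Pi_K\msf{A}x=\int x(t)\Gamma(\phi(t))\,dt
    +\int x(t)\Gamma(\phi(t))(\phi'(t)-1)\,dt.
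\end{equation*}
In the second integral, replace $\Gamma(\phi(t))$ by its value at the start of
the current symbol. The result is a martingale sum with second moment
$O(K\tau)\norm{x}^2$. The replacement error has norm at most
$O(K^{3/2}\tau^{3/2})\sum_i|x_i|\msf{m}_i|\msf{m}_i-1|$, whose second moment
is $O(K^3\tau^2T)\norm{x}^2$.

The inner product of the first integral with a unit vector $g$ in the range of
$\Pi_K$ is $\ip{x}{g(\cdot+\theta)}$. By~\eqref{eq:taylor}, this differs from
$\ip{x}{g+\hat\theta g'}$ by at most
$O((K\delta)^{3/2})\norm{x}+K\norm{x(\theta-\hat\theta)}$, uniformly in $g$.
Using~\eqref{eq:couple}, we conclude that
\begin{equation}
    \label{eq:expand}
    \Pi_K\msf{A}x=\Pi_Kx+\sum_j\hat\theta(t_j)u_j+\msf{r},\qquad
    u_j\defeq\sum_{0<\omega_k\leq K}\omega_k
    \ip{x}{\psi^{\cos}_{jk}}\psi^{\sin}_{jk},
\end{equation}
where
\begin{equation}
    \label{eq:rem}
    \E\norm{\msf{r}}^2=O\bigl(K\tau+K^3\tau^2T+K^2h\Lambda^{-5}
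    +K^3T^{3/2}\Lambda^{-15/2}\bigr)\norm{x}^2.
\end{equation}

Take $K=K_0-\pi/h$ and $J=J_{v^{\cos}[x]}$. Then
$\E\norm{\msf{r}}^2=O(\Omega^2h)\norm{x}^2/\Lambda$. The $u_j$ are orthogonal.
So a deterministic isometry maps the sum in~\eqref{eq:expand} to the function
equal to $\msf{B}(t_j)\Lambda^{-5/2}\norm{u_j}/\sqrt h$ on segment $j$. Let
$E_j$ be the energy of $x$ on that segment. By~\eqref{eq:freq} and the
triangle inequality,
\begin{equation*}
    \bigl|\Lambda^{-5/2}\norm{u_j}-\sqrt{hJ(t_j)}\bigr|
    \leq\pi h\sqrt{E_j/\Lambda}.
\end{equation*}
The expected squared distance between this function and $\sqrt J\,\msf{B}$ is
therefore also $O(\Omega^2h)\norm{x}^2/\Lambda$. Both have expected energy
$O(\Omega^2T)\norm{x}^2/\Lambda$. Deterministic shifts do not affect $\mc{I}$,
so data processing, \eqref{eq:F}, and two applications of Lemma~\ref{lem:cont}
give
\begin{equation*}
    \iota(x)\geq\mc{I}(\Pi_K\msf{A}x)
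    \geq F(v^{\cos}[x])-O\bigl(\Omega^2\sqrt{Th}\bigr)\norm{x}^2/\Lambda.
\end{equation*}
Since $\Omega^2\sqrt{Th}\leq1/T$, this is the first claim.

For the second claim, take $K=\Lambda^{9/4}$. Then \eqref{eq:expand}
and~\eqref{eq:rem} give
$\E\norm{\Pi_K(\msf{A}x-x)}^2=O(T\Lambda^{-1/2})\norm{x}^2$. For $g$ in the
range of $\Pi^{\cos}$, integration by parts on segment $j$ gives
\begin{equation*}
    \omega_k|\ip{g}{\psi^{\sin}_{jk}}|
    \leq\sqrt{8/h}\sup_{[t_j,t_j+h)}|g|+|\ip{g'}{\psi^{\cos}_{jk}}|.
\end{equation*}
Summing over $j$ and over $\omega_k>K$ yields
$\norm{g-\Pi_Kg}^2=O(K_0/K)\norm{g}^2$. Hence
\begin{equation*}
    \norm{\Pi^{\cos}(\msf{A}x-x)}\leq\norm{\Pi_K(\msf{A}x-x)}
    +O\bigl(\sqrt{K_0/K}\bigr)\norm{\msf{A}x-x},
\end{equation*}
and the claim follows from~\eqref{eq:A}.

\emph{Part (b):} Apply Poincar\'e's inequality on each symbol, and use
$g(T)=0$ on the leftover interval $(n\tau,T]$. This gives
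\begin{equation*}
    \E\norm{\msf{A}x-\msf{A}g}^2=\norm{x-g}^2\leq\tau^2K_0^2\norm{g}^2.
\end{equation*}
Next apply~\eqref{eq:taylor} with $\vartheta=-\theta\circ\chi$, together
with~\eqref{eq:couple}. We obtain
\begin{equation*}
    \msf{A}x=g-\hat\theta g'+\msf{r},\qquad
    \E\norm{\msf{r}}^2=O(\Omega^2h)\norm{g}^2/\Lambda.
\end{equation*}
In particular, $\E\norm{\msf{A}x-g}^2=O(\Omega^2T)\norm{g}^2/\Lambda$. The
expansion has the form~\eqref{eq:expand}, where $u_j$ is now the restriction
of $-g'$ to segment $j$ and
$\norm{u_j}^2=\sum_k\omega_k^2\ip{g}{\psi^{\sin}_{jk}}^2$. The comparison with
$\sqrt J\,\msf{B}$ from part~(a) applies with $J=J_{v^{\sin}[g]}$. Since
Lemma~\ref{lem:cont} is two-sided, it yields the upper bound on
$\iota(x)$.\hfill\IEEEQED

\end{document}
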